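# A short proof of the $b^{2/3}$ law for the Hopf normal form with additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxendale proved that the top Lyapunov exponent of the noisy Hopf normal form is asymptotic to an explicit multiple of $b^{2/3}$ as the shear $b$ tends to infinity. We give a short, self-contained proof that applies Itô's formula to one explicit, parameter-free function on the plane. It also gives an error of order $\log b$, with explicit dependence on all parameters. The same setup yields Baxendale's other main results, including an explicit stability threshold for small shear.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$ and let $W$ be a standard planar Brownian motion. For $\mu,\omega\in\mathbb R$, $a,\sigma>0$ and $b\ge0$, consider
$$dX=\big(\mu+i\omega+(-a+ib)|X|^2\big)X\,dt+\sigma\,dW \tag{1}$$
and its linearization
$$\dot U=\big(\mu+i\omega+(-a+ib)|X|^2\big)U+2(-a+ib)\operatorname{Re}(\bar XU)\,X,\qquad U_0\ne0. \tag{2}$$
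The case $b<0$ follows by complex conjugation. The top Lyapunov exponent is $\lambda=\lim_{t\to\infty}t^{-1}\log|U_t|$.

Write $r=|X|$. The drift in (1) is a radial gradient plus a divergence-free rotation, so $X$ has invariant density proportional to
$$\exp\big((\mu r^2-ar^4/2)/\sigma^2\big). \tag{3}$$
This does not depend on $b$. Throughout, $\mathbb E$ denotes stationary expectation. Put
$$\gamma_0=\frac{\int_0^\infty v^{1/2}e^{-v^3/6}\,dv}{2\int_0^\infty v^{-1/2}e^{-v^3/6}\,dv}
=\frac{6^{1/3}\sqrt\pi}{2\,\Gamma(1/6)}=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}\approx0.289. \tag{4}$$

### Previous results

DeVille, Sri Namachchivaya and Rapti [DNR] and Doan, Engel, Lamb and Rasmussen [DELR] found regions where $\lambda<0$, and conjectured that large shear gives $\lambda>0$. Chemnitz and Engel [CE] first proved positivity, in a joint limit of large shear and small noise. The main theorem of Baxendale [B1, Theorem 3.1] states that, for all fixed $\mu\in\mathbb R$ and $a,\sigma>0$,
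$$\lambda\sim\gamma_0(2b\sigma)^{2/3}\,\mathbb E r^{2/3}\qquad(b\to\infty). \tag{5}$$

I know of no other proof of (5). Later work includes computer-assisted bounds for a finite range of $b$ [BCLR] and an analogous law for a damped oscillator [B2].

### What is new

**Theorem 1.** There is an absolute constant $C$ such that, for all $\mu,\omega\in\mathbb R$ and $a,b,\sigma>0$,
$$\Big|\lambda-\gamma_0(2b\sigma)^{2/3}\,\mathbb E r^{2/3}\Big|\le C\,\mathbb E\left[|\mu|+ar^2+\frac{\sigma^2}{r^2+\sigma/\sqrt{2b}}\right]. \tag{6}$$

The last fraction is at most $\sigma\sqrt{2b}=o(b^{2/3})$, so (6) immediately implies (5).

The proof in [B1] works with a diffusion that is singular at $r=0$. It uses two successive correctors, two further changes of variable, and a truncation followed by a double limit. It also needs a theorem justifying integration of the generator on a noncompact space, and it takes the second corrector from [AOP] and the value of $\gamma_0$ from [AX]. Three changes remove these steps.

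1. We view the position in the frame of the tangent vector. The resulting diffusion has polynomial drift and additive noise on the whole plane, so there is no singularity.
2. We use one explicit corrector, built from the logarithm of a homogeneous function. Homogeneity then bounds every error term.
3. We choose units in which $2b=\sigma=1$. The corrector is then a fixed function, and no limit is taken.

**Section 2 is the complete proof of Theorem 1.** Section 3 deduces the logarithmic error and the uniform versions of (5). Section 4 treats the remaining regimes of [B1].

Several ideas are inherited. Adding a corrector is the adjoint method of [APW]. The anisotropic scaling is due to Pinsky and Wihstutz [PW], and its dependence on $r$ comes from [B1]. The polar form of our planar diffusion appears in [DNR, B1]. The differential equation in Lemma 2 belongs to the Riccati diffusion of Frisch–Lloyd and Halperin [FL, H], and the Gaussian integration used there is classical for that model.

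## 2. Proof of Theorem 1

### Step 1. The position seen from the tangent vector

Write $U=|U|e^{i\theta}$ and set
$$Z=e^{i\theta}\bar X=p+iq=re^{i\psi},\qquad h=\mu-ar^2.$$
Equation (2) says $\dot U/U=\mu+i\omega+(-a+ib)(r^2+2p\bar Z)$. Its real and imaginary parts are
$$\frac{d}{dt}\log|U|=Q(Z):=h+2p(bq-ap),\qquad \dot\theta=\omega+br^2+2p(bp+aq).$$
Since $\theta$ is differentiable, the product rule gives
$$dZ=\big(h+2ip(bp+aq)\big)Z\,dt+\sigma\,dB.$$
Here $B=\int e^{i\theta}d\bar W$ is a planar Brownian motion, by Lévy's characterization. So $Z$ is a diffusion on $\mathbb R^2$ with polynomial drift and generator
$$\mathcal L=\tfrac{\sigma^2}{2}\Delta+h\,r\partial_r+2p(bp+aq)\,\partial_\psi .$$

We use the standard ergodic theorem [K, Chapters 3–4]. Suppose a diffusion on $\mathbb R^n$ has smooth drift and nondegenerate additive noise, and $\mathcal L|z|^2\to-\infty$ as $|z|\to\infty$. Then it does not explode and has a unique invariant probability measure. From every starting point, time averages of integrable functions converge almost surely to their means.

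This applies to both $X$ and $Z$, since $\mathcal Lr^2=2\sigma^2+2hr^2$ for both. As $|Z|=|X|$, the stationary law of $r$ is the one given by (3), and all its moments are finite. Thus $\lambda$ exists for all initial conditions and equals $\mathbb EQ$.

Let $F\in C^2(\mathbb R^2)$ be such that $F$, $\nabla F$ and $\mathcal LF$ grow at most polynomially. Itô's formula for the stationary process gives $\mathbb E\mathcal LF=0$, so
$$\lambda=\mathbb E\,[Q+\mathcal LF]. \tag{7}$$

### Step 2. An explicit function

**Lemma 2.** There is $\ell\in C^2(\mathbb R^2\setminus\{0\})$ such that $\ell(tx,ty)=\ell(x,y)+\log|t|$ for $t\ne0$, and
$$x\ell_y+\tfrac12y^2\ell_{xx}=\gamma_0. \tag{8}$$

*Proof.* For $y\ne0$ put $s=x/y$ and $\ell=\log|y|+\int_0^s g$. Then (8) reads
$$\tfrac12g'-s^2g=\gamma_0-s, \tag{9}$$
which is solved by
$$g(s)=2\int_s^\infty(t-\gamma_0)\,e^{2(s^3-t^3)/3}\,dt .$$
We must show that $\ell$ extends to a $C^2$ function across $y=0$.

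*Decay.* Suppose $f(s)e^{-2s^3/3}\to0$ at $+\infty$, and $\frac12f'-s^2f=O(|s|^j)$ as $|s|\to\infty$. Then $f=O(|s|^{j-2})$. To see this, integrate $(fe^{-2s^3/3})'$ from $s$ to $\infty$ and use l'Hôpital's rule in the form
$$\int_s^\infty(1+|t|)^je^{-2t^3/3}dt\sim\tfrac12|s|^{j-2}e^{-2s^3/3}\qquad(s\to\pm\infty).$$
Applied to (9), this gives $g=O(|s|^{-1})$. By (9), $g'$ and $g''$ then grow at most polynomially. So we may apply it in turn to
$$\tfrac12g''-s^2g'=2sg-1,\qquad \tfrac12g'''-s^2g''=2g+4sg',$$
which gives $g'=O(s^{-2})$ and $g''=O(|s|^{-3})$.

*Gluing.* With $w=y/x=1/s$, we have $\ell=\log|x|+G(w)$, where $G(w)=\log|w|+\int_0^{1/w}g$. As $w\to0$,
$$G'(w)=s-s^2g(s)=\gamma_0-\tfrac12g'(s)\to\gamma_0,\qquad G''(w)=\tfrac12s^2g''(s)\to0 .$$
It remains to show that the jump $G(0+)-G(0-)=\lim_{R\to\infty}\int_{-R}^Rg$ is zero. Substituting $t=s+v$ and $z=s+v/2$ gives
$$\int_{-R}^Rg=\int_0^\infty e^{-v^3/6}\int_{v/2-R}^{v/2+R}(2z+v-2\gamma_0)\,e^{-2vz^2}\,dz\,dv .$$
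The odd term contributes $\int_{R-v/2}^{R+v/2}2ze^{-2vz^2}dz$ to the inner integral. This is bounded by $\sqrt v$ and tends to $0$. By dominated convergence the jump equals
$$\int_0^\infty e^{-v^3/6}(v-2\gamma_0)\sqrt{\frac{\pi}{2v}}\,dv,$$
which vanishes by (4). ∎

### Step 3. The computation

Let $L^2=\sigma/\sqrt{2b}$ and $T=L^2/\sigma^2$. The process $X_{Tt}/L$ solves (1) with $(\mu,\omega,a,b,\sigma)$ replaced by $(T\mu,T\omega,TL^2a,\frac12,1)$. This change multiplies every term of (6) by $T$. We may therefore assume $2b=\sigma=1$, so that
$$Q+\mathcal LF=(pq+p^2F_\psi)+\tfrac12\Delta F-2a(p^2-pqF_\psi)+h(1+rF_r). \tag{10}$$

Fix a smooth function $\chi(r)$ that vanishes near $0$ and equals $1$ for $r\ge\frac12$. Define
$$F=\chi(r)\,\ell(x,y),\qquad (x,y)=(k\cos\psi,\ \sin\psi),\qquad k=r^{4/3}.$$
This $C^2$ function involves no parameters, so all implied constants in this step are absolute.

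Let $r\ge1$. Euler's identity $x\ell_x+y\ell_y=1$ and the chain rule $F_\psi=-ky\ell_x+k^{-1}x\ell_y$ give $\cos\psi\,F_\psi=\ell_y-\sin\psi$. Hence
$$pq+p^2F_\psi=r^{2/3}x\ell_y,\qquad p^2-pqF_\psi=r^2x\ell_x,\qquad rF_r=\tfrac43x\ell_x .$$
Also, since $r^2\Delta=\partial_\psi^2+(r\partial_r)^2$,
$$r^2\Delta F=k^2y^2\ell_{xx}+\Big[-2xy\ell_{xy}+k^{-2}x^2\ell_{yy}-1+\tfrac{16}9\big(x\ell_x+x^2\ell_{xx}\big)\Big].$$
The functions $x\ell_x$, $x^2\ell_{xx}$, $xy\ell_{xy}$ and $x^2\ell_{yy}$ are continuous and homogeneous of degree zero, hence bounded. Since $k\ge1$, the bracket is bounded. As $k^2/r^2=r^{2/3}$, equation (10) becomes
$$Q+\mathcal LF=r^{2/3}\big(x\ell_y+\tfrac12y^2\ell_{xx}\big)-2ar^2x\ell_x+O\big(|h|+r^{-2}\big). \tag{11}$$
By (8), the first term is $\gamma_0r^{2/3}$.

For $r\le1$, the right side of (10) is $O(1+|h|+ar^2)$, because $F$ is a fixed $C^2$ function. So on the whole plane
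$$\big|Q+\mathcal LF-\gamma_0r^{2/3}\big|\le C\Big(|\mu|+ar^2+\frac1{1+r^2}\Big).$$
Finally, $F$ and $\nabla F$ grow at most polynomially, because $1\le|(x,y)|\le k$ for $r\ge1$. Taking expectations and using (7) proves (6). ∎

**Remark.** In [B1], $\gamma_0$ is defined as the Lyapunov exponent of $dx=y\,dW^1$, $dy=x\,dt$. Lemma 2 also proves that this exponent equals (4). Indeed, $d\ell=\gamma_0\,dt+y\ell_x\,dW^1$, and both $y\ell_x$ and $\ell-\log|(x,y)|$ are bounded.

## 3. Error term and uniformity

Put $S=|\mu|+\sigma\sqrt a$ and $\xi=\mu/(\sigma\sqrt a)$.

**Corollary 3.** There are absolute constants $C'$ and $K$ with the following properties.

1. For all parameters with $b>0$,
$$\big|\lambda-\gamma_0(2b\sigma)^{2/3}\mathbb Er^{2/3}\big|\le C'S\log\big(2+b\sigma^2/S^2\big)\le C'S\log(2+b/a).$$
2. As $b\sigma\to\infty$, we have $\lambda/(2b\sigma)^{2/3}-\gamma_0\mathbb Er^{2/3}\to0$, uniformly on every bounded set of parameters $(\mu,a,\sigma)$.
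3. We have $\lambda>0$ if $b/a\ge K(1+|\xi|)^2$. When $\xi\ge0$, it suffices that $b/a\ge K(1+\xi)$.

Part 1 appears to be new. Part 2 gives [B1, Theorem 3.2] without its assumed upper bounds on moments. Part 3 is equivalent to [B1, Corollary 3.2], which confirmed Conjecture D of [DELR].

*Proof.* By (3), $u=r^2$ is an $N(\mu/a,\sigma^2/a)$ variable conditioned to be positive. Its density $\rho$ satisfies
$$\sigma^2\rho'=(\mu-au)\rho=h\rho. \tag{12}$$
Multiplying by $u$ and integrating gives $a(\mathbb Eu)^2\le a\mathbb Eu^2=\mu\mathbb Eu+\sigma^2$. Hence $a\mathbb Eu\le S$. The right side of (6) is therefore at most $C(2S+\sigma\sqrt{2b})$. On bounded sets this is $O(1+\sqrt{b\sigma})$, which proves part 2.

Equation (12) also gives $\sigma^2\sup\rho\le\mathbb E|h|\le2S$. Splitting the integral at $u=\sigma^2/S$, we get
$$\mathbb E\,\frac{\sigma^2}{u+\sigma/\sqrt{2b}}\le2S\log\Big(1+\frac{\sigma\sqrt{2b}}S\Big)+S .$$
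This proves part 1, since $S^2\ge a\sigma^2$.

Each of the events $\{u\ge\sigma^2/(4S)\}$ and $\{u\ge\mu/a\}$ has probability at least $\frac12$. Put
$$M=\max(\sigma^2/S,\ \mu/a),\qquad z=b\sigma M^{1/2}S^{-3/2}.$$
Then $\mathbb Er^{2/3}\ge\frac12(M/4)^{1/3}$ and $z\ge b\sigma^2/S^2=(b/a)(1+|\xi|)^{-2}$. By part 1, for an absolute $c>0$,
$$\lambda\ge S\big(cz^{2/3}-C'\log(2+z)\big).$$
This is positive once $z$ exceeds an absolute constant. If $\xi\ge0$, then $M\ge S/(4a)$, so $z\ge(b/a)/(2+2\xi)$. Part 3 follows. ∎

## 4. The other regimes

Other choices of $F$ in (7) give the remaining main results of [B1]. None of this is needed for Theorem 1. We use the original units and write $\beta=b/a$.

### Small shear

Corollary 3.4 of [B1] gives an unspecified $k_0>0$ such that $\beta\le k_0$ implies $\lambda<0$. Its proof goes through the small-noise expansion. The following direct argument gives a value.

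**Theorem 4.** If $\beta\le\sqrt{(\sqrt5-1)/2}\approx0.786$, then $\lambda<0$, whatever the other parameters.

*Proof.* With $u$ and $\rho$ as above, let $c=\mathbb Eu^2/\mathbb Eu$ and
$$f(u)=\frac{a}{\sigma^2u\rho(u)}\int_0^u(c-t)\,t\rho(t)\,dt .$$
(This is a multiple of the Stein kernel of the size-biased law of $u$.) The functions $\sigma^2u\rho f$ and $\sigma^2u\rho(1-f)$ vanish at $0$ and $\infty$. Their derivatives are $a(c-u)u\rho$ and $(\sigma^2+(\mu-ac)u)\rho$. Each derivative starts positive and changes sign at most once. Hence $0\le f\le1$.

By (12), $\sigma^2(f'+f/u)+hf=a(c-u)$. Differentiating and multiplying by $2u$ gives
$$2\sigma^2(uf''+f'-f/u)+2uhf'=2au(f-1).$$
Consequently
$$\begin{aligned}\mathcal L(f\sin2\psi)&=2au(f-1)\sin2\psi+4fp(bp+aq)\cos2\psi\\&=-4apq+4fp^2(a\sin2\psi+b\cos2\psi).\end{aligned}$$
Take $F=\frac\beta2f\sin2\psi=\beta pq\,f(u)/u$. It is admissible in (7), because $f(u)/u$ is smooth on $[0,\infty)$ and $f'$ grows at most linearly. The hypothesis says $\beta\sqrt{1+\beta^2}\le1$, so
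$$Q+\mathcal LF\le h-2ap^2\big(1-\beta\sqrt{1+\beta^2}\big)\le h .$$
By (12), $\lambda\le\mathbb Eh=-\sigma^2\rho(0)<0$. ∎

### Large shear and small noise together

For $\kappa>0$ define
$$\gamma_\kappa=\frac12\left(\frac{\int_0^\infty v^{1/2}e^{\kappa^2v/2-v^3/6}dv}{\int_0^\infty v^{-1/2}e^{\kappa^2v/2-v^3/6}dv}-\kappa\right),\qquad \Psi(\kappa^{-3})=\frac{\gamma_\kappa}{\kappa}.$$
The substitution $v\mapsto\kappa v$ shows that $\Psi$ is the function of Imkeller and Lederer [IL] used in [CE, B1].

**Theorem 5** ([CE]; uniform form [B1, Theorem 3.4]). Fix $\mu,a>0$. As $\sigma\to0$,
$$\lambda-2\mu\Psi\big(b^2\sigma^2/(2\mu^2a)\big)\to0,$$
uniformly for $b\sigma$ in compact subsets of $(0,\infty)$.

*Proof.* Lemma 2 remains true with (8) replaced by $x\ell_y+\frac12y^2\ell_{xx}-\kappa x\ell_x=\gamma_\kappa$. The changes to its proof are as follows.

- Equation (9) becomes $\frac12g'-(s^2+\kappa s)g=\gamma_\kappa-s$, with integrating factor $e^{-2s^3/3-\kappa s^2}$. The same argument gives the same three decay estimates.
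- We now have $(1+\kappa w)G'(w)=\gamma_\kappa+\kappa-\frac12g'(1/w)$, so $G'$ and $G''$ again have two-sided limits at $0$.
- With $z=s+(v+\kappa)/2$, the odd term is bounded by $(v+\kappa)/\sqrt v$. The jump is
$$\int_0^\infty e^{\kappa^2v/2-v^3/6}(v-\kappa-2\gamma_\kappa)\sqrt{\pi/(2v)}\,dv=0.$$

Use this $\ell$ in Step 3. The two main terms of (11) become $\gamma_\kappa r^{2/3}+(\kappa r^{2/3}-2ar^2)x\ell_x$. In the original units, with $\tau=(2b\sigma r)^{2/3}$, we obtain
$$|\lambda-\gamma_\kappa\mathbb E\tau|\le C_\kappa\big(\mathbb E|h|+\mathbb E|\kappa\tau-2ar^2|+\sigma\sqrt{2b}\big).$$
Take any sequence with $\sigma\to0$ and $b^2\sigma^2/(2\mu^2a)\to\zeta\in(0,\infty)$, and fix $\kappa=\zeta^{-1/3}$. Then $\mathbb E|h|\to0$ and $\mathbb E|\kappa\tau-2\mu|\to0$. So the right side tends to $0$, and $\lambda\to2\mu\Psi(\zeta)$. Compactness and the continuity of $\Psi$ give uniformity. ∎

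### Small noise

**Theorem 6** ([B1, Theorem 3.3]). Fix $\mu,a,b_0,\sigma_0>0$. Uniformly for $b\le b_0$ and $\sigma\le\sigma_0$,
$$\lambda=-\frac{(a^2+b^2)\sigma^2}{2\mu a}+O(\sigma^4).$$

*Proof.* Since $|\lambda|\le\mathbb E|Q|$ is bounded, we may assume that $\sigma$ is small. Let $d$ be the distance to the pair of points $e_\pm=(0,\pm\sqrt{\mu/a})$. Let $m=q+\beta p$, and let $V=h\,r\partial_r+2apm\,\partial_\psi$ be the drift of $Z$. Then
$$Vp=(h-2amq)p,\qquad Vm=(h-2amq+2ar^2)m=(2h-Q)m .$$

*We first show that $\mathbb Ed^4=O(\sigma^4)$.* Put
$$\varepsilon^2=2(1+\beta^2)\sigma^2/\mu,\qquad D=m^2+\varepsilon^2,\qquad \eta=m^2/D,\qquad H=p^4/D^2.$$
Using $|\nabla m|^2=1+\beta^2$ and $\nabla p\cdot\nabla m=\beta$, we find
$$\mathcal LH=H\Big[4(1-\eta)(h-2amq)-8ar^2\eta+\mu(6\eta-1)(1-\eta)\Big]+\sigma^2\Big[\frac{6p^2}{D^2}-\frac{16\beta p^3m}{D^3}\Big].$$
Since $ar^2=\mu-h$ and $|m|/D\le1/(2\varepsilon)$, the first bracket is at most $-\mu+8|h|+4a\varepsilon r$.

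On the annulus $A=\{|h|\le\mu/16\}$ we have $\max(|m|,|p|)\ge c>0$. Where $|m|\ge c$, the second term is $O(\sigma^2\sqrt H)$. Where $|p|\ge c$, it is $O(\sigma H)$. So for small $\sigma$,
$$\mathcal LH\le-\tfrac\mu4H+O(\sigma^4)\quad\text{on }A .$$

Off $A$ we have $\mathcal LH=O(\sigma^{-4}(1+r^6))$. The variable $h$ is $N(0,a\sigma^2)$ conditioned on an event of probability at least $\frac12$. Hence the complement of $A$ contributes exponentially little to $\mathbb E\mathcal LH$ and to $\mathbb Ep^4$.

Now $\mathbb E\mathcal LH=0$ gives $\mathbb E[H;A]=O(\sigma^4)$, and therefore $\mathbb Ep^4=O(\sigma^4)$. The claim follows from $d=O(|p|+|h|)$.

*The expansion.* Let $\varphi$ be a smooth cutoff equal to $1$ near $e_\pm$, with compact support on which $m\neq0$ for all $b\le b_0$. Put
$$F=\varphi\log(|m|/r^2),\qquad f=-\varphi\,\frac{1+\beta^2}{2m^2}.$$
This choice of $F$ is from [B1, Section 9]. Near $e_\pm$ we have exactly $Q+\mathcal LF=\sigma^2f$. Thus $Q+\mathcal LF=\sigma^2f+O(d^4)$ everywhere, and $\lambda=\sigma^2\mathbb Ef+O(\sigma^4)$.

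The field $V$ vanishes at $e_\pm$ with Jacobian $-2\mu I$. Taylor's formula therefore gives
$$\mathcal Lf=-2\mu\big(f-f(e_\pm)\big)+O(d^2+\sigma^2).$$
Taking expectations, $\mathbb Ef=f(e_\pm)+O(\sigma^2)$. Finally, $f(e_\pm)=-(a^2+b^2)/(2\mu a)$. ∎
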